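\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[The Riesz transforms on weighted Morrey spaces]
{A short proof of the Nakamura--Sawano theorem for the Riesz transforms
on weighted Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura and Sawano found a sufficient condition and a necessary condition
for a Riesz transform to be bounded on a weighted Morrey space of Samko type.
We give a short proof of their theorem. Sufficiency comes from one inequality
between level sets, and necessity from testing the operator on a lacunary row
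of cubes. The only input from singular integral theory is the classical
unweighted $L^1$ theorem. No sharp maximal function, sparse family,
reverse H\"older inequality or self-improvement of the maximal operator is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

On weighted Lebesgue spaces, the Hardy--Littlewood maximal operator and the
Riesz transforms are bounded for the same weights \cite{CF74}. On the weighted
Morrey spaces of Samko \cite{Sa09} this is no longer so, as power weights
already show \cite{Sa09,Ta15}. Nakamura and Sawano \cite{NS} traced the
difference to an integral condition on the weight. The purpose of this paper
is to prove their main theorem by elementary means.

We begin with notation. Cubes are half-open, with sides parallel to the axes,
and $\mathcal Q$ is the family of all cubes in $\R^n$. A cube $Q$ has side
length $\ell(Q)$, and $sQ$ is the concentric cube of side length $s\ell(Q)$.
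A weight is a locally integrable function $w$ that is positive almost
everywhere. We write
\[
w(E):=\int_Ew\,dx,\qquad
\av fE:=\frac1{|E|}\int_E|f|\,dx,\qquad
Mf(x):=\sup_{x\in Q\in\mathcal Q}\av fQ .
\]

\begin{definition}[\cite{Sa09,Na16}]
Let $1<q\le p<\infty$ and let $w$ be a weight.
\begin{enumerate}
\item The space $X=\mathcal M^p_q(dx,w)$ consists of the measurable functions
$f$ with
\[
\|f\|_X:=\sup_{Q\in\mathcal Q}|Q|^{\frac1p-\frac1q}\|f\|_{L^q(Q,w)}<\infty,
\qquad
\|f\|_{L^q(Q,w)}^q:=\int_Q|f|^qw\,dx .
\]
For $w=1$ it is denoted by $\mathcal M^p_q$.
\item Put $\Phi(Q):=|Q|^{1/p}\av wQ^{1/q}$. The \emph{weighted integral
condition} is
\begin{equation}\label{WI}
\int_1^\infty\frac1{\Phi(sQ)}\frac{ds}s\le\frac C{\Phi(Q)}
\qquad(Q\in\mathcal Q).
\end{equation}
\end{enumerate}
\end{definition}

For $q<p$, the norm of the space $H=H^{q',n(1-q/p)}$ is the infimum of
$(\int|g|^{q'}b^{-q'/q}dx)^{1/q'}$ over the $A_1$ weights $b$ whose Choquet
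integral with respect to the Hausdorff content of dimension $n(1-q/p)$ is at
most $1$. For $q=p$ we put $H=L^{q'}$. This space is the K\"othe dual of
$\mathcal M^p_q$ (see \cite{AX12,Ta15}):
\begin{equation}\label{dual}
\|g\|_H\sim\sup\{\|gh\|_{L^1}:\|h\|_{\mathcal M^p_q}\le1\}.
\end{equation}
We need \eqref{dual} only to express a conclusion in the notation of \cite{NS}.

Fix $i\in\{1,\dots,n\}$. Let $K(u):=u_i/|u|^{n+1}$ and
$K_\varepsilon:=K\chi_{\{|u|>\varepsilon\}}$. The Riesz transform and its
maximal truncation are
\[
R_if:=\lim_{\varepsilon\downarrow0}K_\varepsilon*f,
\qquad
R_i^*f:=\sup_{\varepsilon>0}|K_\varepsilon*f|.
\]
The following is \cite[Theorem 1.3]{NS}.\footnote{Numbers refer to the arXiv
version. There the formula for $M$ is printed with dyadic cubes, but the
operator used is the usual one. The truncation of $R_i$ is printed as
$|x_i-y_i|>\varepsilon$, which gives the same operator on $L^2$.}

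\begin{theorem}[Nakamura--Sawano]\label{main}
Let $1<q\le p<\infty$, let $w$ be a weight, and let $X=\mathcal M^p_q(dx,w)$.
\begin{enumerate}
\item (Sufficient condition) Suppose that $M$ is bounded on $X$ and that
\eqref{WI} holds. Then for every $f\in X$ the limit $R_if$ exists almost
everywhere, and
\[
\|R_if\|_X\le\|R_i^*f\|_X\le C\|f\|_X .
\]
\item (Necessary condition) Suppose that $\|R_if\|_X\le C\|f\|_X$ for all
bounded, compactly supported $f\in X$. Then
\begin{equation}\label{AX}
\sup_{Q\in\mathcal Q}\frac1{|Q|}
\|w^{\frac1q}\chi_Q\|_{\mathcal M^p_q}\,\|w^{-\frac1q}\chi_Q\|_H<\infty,
\end{equation}
and \eqref{WI} holds.
\end{enumerate}
\end{theorem}

The bound for $R_i^*$ is not stated in \cite{NS}; our proof gives it at no
extra cost. We do not treat the commutator theorem or the sharp maximal
inequalities of that paper.

Let us recall the earlier approaches. In \cite{NS}, sufficiency rests on a
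sharp maximal inequality in $X$, derived from a version of Lerner's local
oscillation decomposition adapted to $w$. It also uses the reverse H\"older
inequality, a weighted vector-valued maximal inequality and the
self-improvement of the boundedness of $M$. For necessity, \eqref{AX} is proved
first. A stopping time argument then gives $\|\chi_Q\|_X\sim\Phi(Q)$, and
\eqref{WI} follows by contradiction from a criterion in \cite{Na16}.

The Riesz transforms are also known to be bounded on a Banach function space
when $M$ is bounded on both the space and its K\"othe dual; see
\cite{Ru18,Ni24}. For our $X$, the dual bound is itself deduced in \cite{NS}
from the sharp maximal inequality. Lerner \cite{Le26} has recently shown that
the dual bound is automatic for $s$-concave spaces with $s<\infty$, but $X$ is
not such a space when $q<p$. Duoandikoetxea and Rosenthal \cite{DR22}
characterized the boundedness of the Riesz transforms on weighted
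\emph{local} Morrey spaces, using the theory of local $A_q$ weights.

Our proof of sufficiency stays inside one cube and uses the following estimate.

\begin{theorem}\label{local}
Let $1<q<\infty$, and let $w$ be a weight such that
\begin{equation}\label{half}
w(P)\le D\,w(E)\qquad(P\in\mathcal Q,\ E\subset P,\ |E|\ge|P|/2).
\end{equation}
If $Q\in\mathcal Q$ and $\sum_{k\ge0}\av f{2^kQ}<\infty$, then
\[
\|R_i^*f\|_{L^q(Q,w)}\le C_nqD\,\|Mf\|_{L^q(Q,w)}
+C_n\,w(Q)^{\frac1q}\sum_{k=0}^\infty\av f{2^kQ}.
\]
\end{theorem}

This is a local form of the Coifman--Fefferman inequality \cite{CF74}, and we
claim no novelty for estimates of this kind. Poelhuis and Torchinsky
\cite{PT15} obtained such estimates from a median decomposition and applied
them to Morrey-type spaces. Our proof is a variant of the good-$\lambda$
argument of \cite{CF74} in which no small parameter has to be chosen, so that
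\eqref{half} can be used as it stands. Its additive form is related to the
rearrangement inequality of Bagby and Kurtz \cite{BK86} and to the
Garsia--Neveu lemma \cite{Ga73}. Comparing $R_i^*f$ with its infimum on a cube
is an idea found in Leckband \cite{Le85}.

For necessity, testing on a translate of a cube is classical and is used in
\cite{NS}. An estimate over all scales, similar to \eqref{row} below, appears
in \cite[Theorem 3.1]{DR22}. The test function $w^{-1/q}\chi_Q$ occurs in
\cite[Lemma 2.2]{NS}. Our observation is that a linear combination of such
functions yields \eqref{WI} directly, with no information about doubling or
about the size of $\|\chi_Q\|_X$.

Section \ref{s2} contains the classical theorem that we quote and some
elementary inequalities. Theorem \ref{local} is proved in Section \ref{s3},
and Theorem \ref{main} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

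We use the following unweighted result
\cite[Chapter II, Theorem 4]{St70}: if $g\in L^1(\R^n)$, then $R_ig$ exists
almost everywhere and
\begin{equation}\label{weak}
|\{R_i^*g>t\}|\le\frac{C_n}t\|g\|_{L^1}\qquad(t>0).
\end{equation}
Splitting $\R^n\setminus2Q$ into the sets $2^kQ\setminus2^{k-1}Q$ gives
\begin{equation}\label{tail}
\int_{\R^n\setminus2Q}\frac{|f(y)|}{|x-y|^n}\,dy
\le C_n\sum_{k=2}^\infty\av f{2^kQ}\qquad(x\in Q).
\end{equation}

Next let $w$ be any weight. The definition of the norm gives
$\Phi(Q)\le\|\chi_Q\|_X$. The inequalities of H\"older and Jensen give,
respectively,
\begin{equation}\label{test}
\|w^{-\frac1q}h\|_X=\|h\|_{\mathcal M^p_q}\le\|h\|_{L^p},
\qquad
\av{w^{-\frac1q}}E\ge\av wE^{-\frac1q},
\end{equation}
for measurable $h$ and bounded sets $E$ of positive measure. Since
$\Phi(Q)=|Q|^{1/p-1/q}w(Q)^{1/q}$, we also have
\begin{equation}\label{mono}
\Phi(P)\le8^n\Phi(P')\qquad(P\subset P',\ \ell(P')\le8\ell(P)).
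\end{equation}
In particular $8^{-n}\Phi(2^kQ)\le\Phi(sQ)\le8^n\Phi(2^{k+1}Q)$ for
$2^k\le s\le2^{k+1}$. Hence \eqref{WI} is equivalent to the existence of a
constant $W$ such that
\begin{equation}\label{WS}
\sum_{k=0}^\infty\frac1{\Phi(2^kQ)}\le\frac W{\Phi(Q)}\qquad(Q\in\mathcal Q).
\end{equation}

\section{Proof of Theorem \ref{local}}\label{s3}

In this section $C$ and $C_0$ depend only on $n$. The assumption on $f$ implies
$\int|f(y)|(1+|y|)^{-n}dy<\infty$. By dominated convergence, each
$K_\varepsilon*f$ is therefore continuous, so $R_i^*f$ is lower
semicontinuous.

\begin{lemma}\label{osc}
Let $P\in\mathcal Q$ and $z\in3P$. There is a set $E\subset P$ with
$|E|\ge|P|/2$ such that
\[
R_i^*f(x)\le R_i^*f(z)+C_0Mf(x)\qquad(x\in E).
\]
\end{lemma}

\begin{proof}
Put $r:=2\sqrt n\,\ell(P)$, $P^*:=5\sqrt n\,P$ and $g:=f\chi_{P^*}$.
Let $x\in P$. Then $|x-z|\le r$ and $B(x,r)\subset P^*$.
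For $\varepsilon\ge r$ we have
\[
|K_\varepsilon(x-y)-K_\varepsilon(z-y)|
\le\frac{C\varepsilon}{(\varepsilon+|x-y|)^{n+1}} .
\]
Indeed, if $|x-y|\le2\varepsilon$, use $|K_\varepsilon|\le\varepsilon^{-n}$.
Otherwise neither kernel is truncated, and the mean value theorem applies.
Integrating against $|f(y)|$, we get
\[
|K_\varepsilon*f(x)|\le R_i^*f(z)+CMf(x)\qquad(\varepsilon\ge r).
\]
For $\varepsilon<r$ we have
$K_\varepsilon*f(x)=K_r*f(x)+(K_\varepsilon-K_r)*g(x)$. Thus
\[
R_i^*f(x)\le R_i^*f(z)+CMf(x)+2R_i^*g(x)\qquad(x\in P).
\]
By \eqref{weak}, $R_i^*g\le C\av f{P^*}\le CMf$ on at least half of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{weak}, $R_i^*(f\chi_{2Q})\le C\av f{2Q}$ at some point of $Q$.
Together with \eqref{tail}, this gives
\begin{equation}\label{inf}
m:=\inf_QR_i^*f\le C\sum_{k=0}^\infty\av f{2^kQ}.
\end{equation}
On $Q$ put $F:=R_i^*f-m$ and $G:=C_0Mf$. It suffices to prove that
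$\|F\|_{L^q(Q,w)}\le qD\|G\|_{L^q(Q,w)}$, and we may assume that the right side
is finite.

Let $\lambda>0$. The set $\Omega:=\{x\in Q:F(x)>\lambda\}$ is relatively open
in $Q$, and $\Omega\ne Q$ because $\inf_QF=0$. So $\Omega$ is the disjoint union
of the maximal dyadic subcubes $P$ of $Q$ that it contains, and the parent of
each $P$ contains a point $z$ with $F(z)\le\lambda$. By Lemma \ref{osc},
$\lambda<F\le\lambda+G$ on at least half of $P$. Applying \eqref{half} and
summing over $P$, we obtain
\begin{equation}\label{level}
w(\{x\in Q:F>\lambda\})\le D\,w(\{x\in Q:\lambda<F\le\lambda+G\}).
\end{equation}

Multiply \eqref{level} by $q\lambda^{q-1}$, integrate over $0<\lambda<N$, and
write $F_N:=\min(F,N)$. For fixed $x$, the numbers $\lambda\in(0,N)$ with
$\lambda<F(x)\le\lambda+G(x)$ form a subinterval of $(0,F_N(x))$ of length at
most $G(x)$. Hence, by Fubini's theorem and H\"older's inequality,
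\[
\int_QF_N^q\,w\,dx\le qD\int_QF_N^{q-1}G\,w\,dx
\le qD\,\|F_N\|_{L^q(Q,w)}^{q-1}\|G\|_{L^q(Q,w)}.
\]
The left side is finite, so $\|F_N\|_{L^q(Q,w)}\le qD\|G\|_{L^q(Q,w)}$.
Let $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

We treat the necessary condition first.

\begin{proof}[Proof of Theorem \ref{main}\,$(2)$]
Fix a cube $Q$ of side length $\ell$, let $e_i$ be the $i$-th coordinate vector,
and consider the pairwise disjoint cubes
\[
Q_k:=2^kQ+2^{k+1}\ell e_i\subset2^{k+3}Q\qquad(k\ge0).
\]
If $x\in Q$ and $y\in Q_k$, then $y_i-x_i\ge2^k\ell$ and
$|x-y|\le3\sqrt n\,2^k\ell$. Thus $-K(x-y)\ge c_n/|Q_k|$.
For $f\in X$, the function $f_N:=\min(|f|,N)\chi_{Q_0\cup\dots\cup Q_N}$
therefore satisfies $|R_if_N|\ge c_n\sum_k\av{f_N}{Q_k}$ on $Q$.
Taking norms and letting $N\to\infty$, we get
\begin{equation}\label{row}
\Big\|\Big(\sum_{k=0}^\infty\av f{Q_k}\Big)\chi_Q\Big\|_X\le C\|f\|_X
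\qquad(f\in X),
\end{equation}
with $C$ independent of $Q$. The same holds with $-e_i$ in place of $e_i$.

\smallskip
\emph{Proof of \eqref{AX}.}
Apply \eqref{row} to the cube $Q_0$ in the direction $-e_i$, and keep only the
first term. This gives $\|\av fQ\chi_{Q_0}\|_X\le C\|f\|_X$.
The choice $f=w^{-1/q}\chi_Q$ shows that $\chi_{Q_0}\in X$. Then \eqref{row}
with $f=\chi_{Q_0}$ gives $\|\chi_Q\|_X\le C\|\chi_{Q_0}\|_X$. Consequently
\[
\av fQ\|\chi_Q\|_X\le C\|f\|_X\qquad(f\in X).
\]
Take $f=w^{-1/q}h$ with $\|h\|_{\mathcal M^p_q}\le1$. By \eqref{dual}, the
supremum over $h$ yields \eqref{AX}.

\smallskip
\emph{Proof of \eqref{WI}.}
Let
\[
\Sigma_N:=\sum_{k=0}^N\Phi(Q_k)^{-p'},\qquad
f:=w^{-\frac1q}\sum_{k=0}^N\Phi(Q_k)^{1-p'}|Q_k|^{-\frac1p}\chi_{Q_k}.
\]
By \eqref{test}, $\|f\|_X\le\Sigma_N^{1/p}$ and
$\av f{Q_k}\ge\Phi(Q_k)^{-p'}$ for $k\le N$. So \eqref{row} gives
$\Phi(Q)\Sigma_N\le C\Sigma_N^{1/p}$, that is,
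$\Sigma_N\le C^{p'}\Phi(Q)^{-p'}$ for every $N$.
By \eqref{mono}, $\Phi(Q_k)\le8^n\Phi(2^{k+3}Q)$ for all $k\ge0$, and
$\Phi(Q)\le8^n\Phi(2^kQ)$ for $k=0,1,2$. Hence there is $L>1$ such that
\[
S(Q):=\sum_{k=0}^\infty\Phi(2^kQ)^{-p'}\le L\,\Phi(Q)^{-p'}
\qquad(Q\in\mathcal Q).
\]
We finish with a standard argument for tail sums (compare \cite{Nk94}). We have
$S(2Q)=S(Q)-\Phi(Q)^{-p'}\le(1-1/L)S(Q)$, and so
\[
\Phi(2^kQ)^{-p'}\le S(2^kQ)\le L(1-1/L)^k\,\Phi(Q)^{-p'}.
\]
Taking $p'$-th roots and summing over $k$ gives \eqref{WS}, and hence
\eqref{WI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,$(1)$]
Let $A$ be the norm of $M$ on $X$. Since $Mf\ge\av fP$ on $P$,
\begin{equation}\label{avg}
\Phi(P)\av fP\le\|Mf\|_X\le A\|f\|_X\qquad(P\in\mathcal Q,\ f\in X).
\end{equation}
Let $E\subset P$ with $|E|\ge|P|/2$, and take $f=w^{-1/q}\chi_E$.
By \eqref{test},
\[
\|f\|_X\le|P|^{\frac1p},\qquad
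\av fP\ge\frac{|E|}{|P|}\Big(\frac{|E|}{w(E)}\Big)^{\frac1q}
\ge\frac14\Big(\frac{|P|}{w(E)}\Big)^{\frac1q}.
\]
Inserting these bounds in \eqref{avg}, we obtain \eqref{half} with $D=(4A)^q$.

Now let $f\in X$ and $Q\in\mathcal Q$ be arbitrary. By \eqref{avg} and
\eqref{WS},
\begin{equation}\label{sum}
\Phi(Q)\sum_{k=0}^\infty\av f{2^kQ}\le AW\|f\|_X .
\end{equation}
In particular $f\chi_{2Q}\in L^1$, and the integral in \eqref{tail} is finite.
Hence the limit defining $R_if$ exists for almost every $x\in Q$, and
\[
R_if(x)=R_i(f\chi_{2Q})(x)+\int_{\R^n\setminus2Q}K(x-y)f(y)\,dy .
\]
Finally, Theorem \ref{local} and \eqref{sum} give
\[
|Q|^{\frac1p-\frac1q}\|R_i^*f\|_{L^q(Q,w)}
\le C_nA\big(q(4A)^q+W\big)\|f\|_X .
\]
Take the supremum over $Q$, and note that $|R_if|\le R_i^*f$.
\end{proof}

\begin{remark}
Section \ref{s3} uses only the size of the kernel, its regularity in $x$, and
\eqref{weak}. For a Calder\'on--Zygmund operator whose kernel has H\"older
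exponent $\theta$, the majorant in the proof of Lemma \ref{osc} becomes
$C\varepsilon^\theta(\varepsilon+|x-y|)^{-n-\theta}$, and nothing else changes.
So, under the assumptions of Theorem \ref{main}\,(1), the maximal truncation
of every such operator is bounded on $X$.
\end{remark}

\end{document}
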